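# Open-boundary integrable models of an arbitrary number of coupled XY spin chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** The boundary quantum inverse scattering method is carried out for Bariev's model of $s$ coupled $XY$ chains, with $s$ arbitrary. For $s\ge2$ all regular solutions of the reflection equation are determined, without a diagonal ansatz. They are given by one product formula and include non-diagonal families, already for two and three chains. The dual K-matrices are constructed, and the exact order at which the Hamiltonian enters the boundary transfer matrix is found. This proves a conjecture of Bracken, Ge, Zhang and Zhou.

## I. Introduction

An integrable chain remains integrable on an interval only for special boundary interactions. In Sklyanin's method [1] these are obtained from the solutions $K_\pm$ of two reflection equations (REs). Solving the REs is difficult for Bariev's model of $s$ coupled $XY$ chains [2]. Its R-matrix has size $4^s\times4^s$ and is not of difference form. It was obtained entry by entry for $s=2,3$ in [3].

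One diagonal family of K-matrices was found for $s=2$ by Zhou [4], and for $s=3$ by Bracken, Ge, Zhang and Zhou [5]. The latter authors conjectured that for general $s$ the Hamiltonian appears in the $(s+1)$-th derivative of the transfer matrix. Foerster et al. later found two diagonal families for $s=2$ [6] and three for $s=3$ [7]. For these three families the Hamiltonian appears in the fourth, third and second derivative respectively. Multicomponent variants have also been treated by the coordinate Bethe ansatz (see, e.g., [8]). As far as we know, [6,7] are the strongest results on the REs of this model.

In this paper we allow any number of chains and arbitrary regular K-matrices. We show that for $s\ge2$ the regular solutions $K_-$, up to scalar factors, correspond one to one to the $s\times s$ solutions of the constant RE of $U_q(gl_s)$ type. These were listed by Mudrov [9]. We then show that any two of the resulting boundary terms give an integrable open chain. Its Hamiltonian is the $(r+1)$-th derivative of the transfer matrix, for an explicit integer $r$. In the situation of [5], $r=s$.

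Several tools are borrowed. The passage from $q$-exponential identities to Yang–Baxter relations follows Volkov [10], and factorization into exchanges of single parameters follows Derkachov et al. [11]. We expect our two-parameter R-matrix to be a gauge transform of the fused weights of [12], but we prove all the properties that we use. Affine Hecke algebras were used to solve and fuse REs in [13], and to treat the related $q$-boson systems in [14]. The trace relation defining $K_+$ goes back to [1]; see also [15].

Section II introduces the R-matrix and the REs. The K-matrices are listed in section III. Section IV treats the Hamiltonian and its Bethe vectors. The longer derivations are given in Appendices A–C.

## II. The R-matrix, the reflection equations and the transfer matrix

Throughout, $q=e^\eta$, and $t=q^2$ is not a root of unity. This covers every real coupling $\eta\neq0$. We write $[k]=(1-t^k)/(1-t)$ and $\exp_t(Y)=\sum_kY^k/[k]!$.

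The space of one site is $V=(\mathbb C^2)^{\otimes s}$. An up spin in chain $\alpha$ is called a particle of colour $\alpha$, and $|A\rangle$ is the state with set of occupied colours $A$. Put $n_\alpha=\sigma^+_\alpha\sigma^-_\alpha$, $N=\sum_\alpha n_\alpha$ and
$$\phi_\alpha=q^{n_1+\dots+n_{\alpha-1}}\sigma^-_\alpha,\qquad \psi_\alpha=q^{n_{\alpha+1}+\dots+n_s}\sigma^-_\alpha,\qquad \phi^+_\alpha=\phi_\alpha^\top,\qquad\psi^+_\alpha=\psi_\alpha^\top ,$$
where $\top$ is transposition. The bulk Hamiltonian density is
$$H_{j,j+1}=e_j+f_j,\qquad e_j=\sum_\alpha\phi^+_{j,\alpha}\psi_{j+1,\alpha},\qquad f_j=e_j^\top. \tag{2.1}$$
The *mirror* map reverses the order of both the sites and the colours. It exchanges $\phi$ with $\psi$, and $e$ with $f$.

Define
$$E_j(b)=\exp_t(be_j),\qquad F_j(a)=\exp_t(af_j),\qquad G_j(c)=\prod_{i=0}^{N_j-1}(1-ct^i).$$
On $V\otimes V$ we omit the index of $e,f,E,F$. For pairs $x=(a,b)$ and $x'=(a',b')$ set
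$$X(a,b)=F(a)G_2(ab)E(b),\qquad \check R(x,x')=X(a,b')^{-1}X(a',b),\qquad R=P\check R, \tag{2.2}$$
where $P$ is the permutation. Let $\check L(x)=\check R(x,0)=F(a)^{-1}E(b)$. **A single spectral parameter $u$ stands for the pair $(-u,u)$.** Thus $\check L(u)=1+u(e+f)+O(u^2)$.

**Proposition 1.** *$R$ satisfies the Yang–Baxter equation and $R_{12}(x,x')R_{21}(x',x)=1$. The partial transposes $R(u,v)^{t_1}$ and $R(u,-u)^{t_1}$ are generically invertible. After conjugation by $G_1(-u^2)^{1/2}$, the operator $R(u,0)$ is the Lax operator $L^{(1)}\cdots L^{(s)}$ of [3,5], written for $s$ colours.*

The proof is in Appendix A. The conjugation is even in $u$ and trivial at $u=0$, so it affects none of our results.

With $R^\sharp=((R^{t_1})^{-1})^{t_1}$, the two REs of [5] read
$$R_{12}(u,v)K^-_1(u)R_{21}(v,-u)K^-_2(v)=K^-_2(v)R_{12}(u,-v)K^-_1(u)R_{21}(-v,-u), \tag{2.3}$$
$$K^+_2(v)R_{21}^\sharp(v,-u)K^+_1(u)R_{21}(v,u)=R_{12}(-u,-v)K^+_1(u)R^\sharp_{12}(u,-v)K^+_2(v). \tag{2.4}$$
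Let $\mathcal T(u)=R_{0L}(u,0)\cdots R_{01}(u,0)$. By Sklyanin's argument [1,5], the Yang–Baxter equation, unitarity and the two REs imply that the transfer matrices
$$\tau(u)=\mathrm{tr}_0\,K^+_0(u)\mathcal T(u)K^-_0(u)\mathcal T(-u)^{-1} \tag{2.5}$$
commute with each other. We call $K^-$ *regular* if it is analytic at $0$ and $K^-(0)=1$.

We shall also need a notion of degree. For $C=\{\gamma_1<\dots<\gamma_k\}$ put $\psi_C=\psi_{\gamma_1}\cdots\psi_{\gamma_k}$ and $\phi_C^+=\phi^+_{\gamma_1}\cdots\phi^+_{\gamma_k}$, with transposes $\psi_C^+$ and $\phi_C$. By triangularity, both $\{\psi^+_A\psi_C\}$ and $\{\phi_A\phi_C^+\}$ are bases of $\mathrm{End}\,V$.

Give $\psi^+_A\psi_C$ the *degree* $|A|+|C|$. Generators of different colours commute up to powers of $q$, and
$$\psi_\alpha^2=0,\qquad\psi_\alpha\psi_\alpha^++\psi^+_\alpha\psi_\alpha=1+(t-1)\sum_{\beta>\alpha}\psi^+_\beta\psi_\beta .$$
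Hence a word of length $d$ in the $\psi,\psi^+$ has degree at most $d$. The mirror notion is the *$\phi$-degree*. The coefficient of $c^j$ in $G(c)$ is a polynomial of degree $j$ in $t^N=1+(t-1)\sum\psi_\alpha^+\psi_\alpha$. It therefore has degree at most $2j$ in both senses.

## III. Boundary K-matrices for $s$ coupled chains

Let $U=\mathbb C^s$, and define a symmetric matrix $T$ on $U\otimes U$ by
$$T|\alpha\alpha\rangle=-|\alpha\alpha\rangle,\qquad T|\alpha\beta\rangle=q|\beta\alpha\rangle+(t-1)\delta_{\alpha<\beta}|\alpha\beta\rangle\quad(\alpha\ne\beta).$$
This is $q$ times the standard $gl_s$ braid matrix with parameter $-1/q$, and $(T-t)(T+1)=0$.

We identify the $n$-particle subspace $V^n\subset V$ with the joint $t$-eigenspace of $T_1,\dots,T_{n-1}$ in $U^{\otimes n}$ by
$$|A\rangle=\sum_{\text{orderings of }A}q^{\#\{i<j:\ \alpha_i<\alpha_j\}}|\alpha_1\dots\alpha_n\rangle .$$
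Then $\psi_\alpha$ contracts the first factor with $\langle\alpha|$, and $\phi_\alpha$ contracts the last. These tensors have squared length $[n]!$, so transposition gives
$$\begin{aligned}\phi^+_\alpha|A\rangle&=S_n\,|A\rangle|\alpha\rangle,\qquad S_n=1+T_n+T_{n-1}T_n+\dots+T_1\cdots T_n,\\ \psi^+_\alpha|A\rangle&=(1+T_1+T_2T_1+\dots+T_n\cdots T_1)\,|\alpha\rangle|A\rangle.\end{aligned} \tag{3.1}$$

Let $M\in\mathrm{End}\,U$ solve the constant RE
$$M_1TM_1T=TM_1TM_1, \tag{3.2}$$
and put $y_1=M_1$, $y_{i+1}=t^{-1}T_iy_iT_i$. The usual affine Hecke relations hold. The $y_i$ commute, and $T_i$ commutes with $y_j$ for $j\ne i,i+1$ and with symmetric polynomials in $y_i,y_{i+1}$. We may therefore define operators on $V$ by
$$\kappa(u)\big|_{V^n}=\prod_{i=1}^n(1+uy_i),\qquad K_M(u)\big|_{V^n}=\prod_{i=1}^n\frac{1+uy_i}{1-uy_i}. \tag{3.3}$$
On $V^n$ we have $y_i=T_{i-1}\cdots T_1M_1$, so (3.1) gives
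$$\tfrac12K_M'(0)=B_M:=\sum_{\alpha,\beta}M_{\alpha\beta}\,\psi^+_\alpha\psi_\beta . \tag{3.4}$$

**Theorem 2.** *(i) For every $s$ and every solution $M$ of (3.2), $K_M(u)$ solves (2.3).*

*(ii) For $s\ge2$, every regular solution of (2.3) is a scalar function times $K_M(u)$, for a unique solution $M$ of (3.2). In particular, every regular solution conserves $N$.*

The proof is in Appendix B.

Mudrov's classification [9] makes this list explicit. Let $\bar M$ be $M$ with the order of the colours reversed. The solutions of (3.2) are of two types.

1. For $2\le2k\le m\le s$ and $\xi_i\xi_i'=-\lambda\mu\neq0$,
$$\bar M=(\lambda+\mu)\sum_{i\le k}|i\rangle\langle i|+\lambda\sum_{k<i\le m-k}|i\rangle\langle i|+\sum_{i\le k}\big(\xi_i|i\rangle\langle m+1-i|+\xi'_i|m+1-i\rangle\langle i|\big).$$
2. For $0\le m\le s$,
$$\bar M=\lambda\sum_{i\le m}|i\rangle\langle i|+\sum_{i\in I}\xi_i|i\rangle\langle\rho(i)|.$$
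Here $\rho$ is a decreasing injection from a set of colours $I$ to its complement, and exactly one of $i,\rho(i)$ is at most $m$.

The diagonal solutions are $M=\mathrm{diag}(0,\dots,0,p,\dots,p)$. For $s=2,3$ they give the families of [6,7], and $M=e^{-4\eta}c_-^{-1}\cdot1$ gives the $K_-$ of [5]. The non-diagonal solutions transfer particles between the chains. Two examples are
$$\begin{aligned}s=2:\quad&B_M=\xi\sigma_1^+\sigma_2^-+\xi'\sigma_2^+\sigma_1^-+p\,n_2,\\ s=3:\quad&B_M=q^{n_2}(\xi\sigma_1^+\sigma_3^-+\xi'\sigma_3^+\sigma_1^-)+\lambda n_2t^{n_3}+(\lambda+\mu)n_3 .\end{aligned}$$
In the first line $\xi,\xi',p$ are free, and in the second $\xi\xi'=-\lambda\mu$. For real $\eta$, $B_M$ is Hermitian whenever $M$ is.

## IV. The Hamiltonian in the boundary transfer matrix and the Bethe ansatz

Let $M$ and $M'$ be any two solutions of (3.2), and consider
$$H=\sum_{j=1}^{L-1}H_{j,j+1}+\sum_{\alpha,\beta}M_{\alpha\beta}\psi^+_{1,\alpha}\psi_{1,\beta}+\sum_{\alpha,\beta}\bar M'_{\alpha\beta}\phi^+_{L,\alpha}\phi_{L,\beta}. \tag{4.1}$$
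Let $K^R(u)$ be the mirror image of $K_{M'}(u)$. With the $y_i$ built from $M'$, put
$$r=\max\{m\ge0:\ y_1\cdots y_m\neq0\text{ on }V^m\}.$$

If $M'$ is invertible, so are the $y_i$, and $r=s$. If $M'$ is diagonal, then $r=\mathrm{rank}\,M'$. Indeed, $y_1\cdots y_m$ is then diagonal on $V^m$ and has its image in $\mathrm{Im}\,M'\otimes U^{\otimes(m-1)}$. It therefore kills $|A\rangle$ unless $A$ lies in the support of $M'$, and on those colours $M'$ is invertible.

**Theorem 3.** *There is a unique $K^+(u)$ such that*
$$\mathrm{tr}_2\,K^+_2(u)\check R_{12}(u,-u)=u^rK^R(u). \tag{4.2}$$
*It solves (2.4), and $K^+(0)$ is finite and non-zero. With $K^-=K_M$, the commuting transfer matrices (2.5) satisfy*
$$\tau(u)=u^r\big(1+2uH+O(u^2)\big),\qquad\text{so that}\qquad H=\frac{\tau^{(r+1)}(0)}{2\,(r+1)!}. \tag{4.3}$$

Taking $M'$ to be a non-zero scalar gives $r=s$, which is the conjecture of [5]. For $s=3$ and diagonal $M'\neq0$ we recover the three orders found in [7].

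*Proof.* The assertions about $K^+$ are proved in Appendix C. It is also shown there that the functional $\omega(Y)=u^{-r}\mathrm{tr}(K^+(u)Y)$ obeys
$$\omega(Y)=O(u^{-\lfloor d/2\rfloor})\quad\text{for constant }Y\text{ of degree at most }d. \tag{4.4}$$

Move the permutations in (2.5) outwards, and regard the auxiliary space as site $L+1$. This gives
$$u^{-r}\tau(u)=\omega_{L+1}\big(\check L_{L,L+1}(u)\,W(u)\,\check L_{L,L+1}(-u)^{-1}\big),$$
where
$$\begin{aligned}W(u)&=\check L_{L-1,L}(u)\cdots\check L_{12}(u)K_1^-(u)\check L_{12}(-u)^{-1}\cdots\check L_{L-1,L}(-u)^{-1}\\&=1+2u\Big(\sum_{j<L}H_{j,j+1}+(B_M)_1\Big)+O(u^2).\end{aligned}$$

In $\check L(\pm u)^{\pm1}$ and in $\check R(u,-u)$, the coefficient of $u^j$ has degree at most $j$ in the second space. By (4.4), a term of order $u^j$ contributes $O(u^{\lceil j/2\rceil})$ under $\omega$. Equation (4.2) therefore gives $\omega(1)=1+O(u)$. It follows that
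$$\omega_{L+1}\big(\check L(u)Y\check L(-u)^{-1}\big)=Y+O(u)$$
for every constant operator $Y$ on the chain.

For $Y=1$ we need one more order. Both $\check L(u)\check L(-u)^{-1}$ and $\check R(u,-u)$ begin with $1+2u(e+f)$, and both are inverted by $u\to-u$. They therefore agree through order $u^2$, and their difference contributes $O(u^2)$ under $\omega$. Hence
$$\omega_{L+1}\big(\check L(u)\check L(-u)^{-1}\big)=K^R_L(u)+O(u^2).$$
Inserting the expansion of $W(u)$ proves (4.3). ∎

We turn to the Bethe vectors. A $k$-particle state is a function $\Psi(x)\in U^{\otimes k}$ of $1\le x_1\le\dots\le x_k\le L$, with $T_i\Psi=t\Psi$ whenever $x_i=x_{i+1}$. Let
$$\Psi(x)=\sum_\zeta\mathcal A(\zeta)\,\zeta_1^{x_1}\cdots\zeta_k^{x_k},$$
summed over all permutations and inversions $\zeta$ of $(z_1,\dots,z_k)$. Suppose that the amplitudes obey
$$\begin{aligned}\mathcal A(\dots,z',z,\dots)&=\frac{(z-z')T_i-(t-1)z}{tz-z'}\,\mathcal A(\dots,z,z',\dots),\\ \mathcal A(z^{-1},\dots)&=-\frac{1-zM_1}{1-z^{-1}M_1}\,\mathcal A(z,\dots),\\ \mathcal A(\dots,z^{-1})&=-z^{2L+2}\,\frac{1-z^{-1}\bar M'_k}{1-z\bar M'_k}\,\mathcal A(\dots,z).\end{aligned} \tag{4.5}$$
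Then $H\Psi=\sum_i(z_i+z_i^{-1})\Psi$.

To see this, extend $\Psi$ to $\mathbb Z^k$ by the same formula, and let $\epsilon_i$ be the unit vectors. At $x_i=x_{i+1}$ the first relation gives $T_i\Psi(x)=t\Psi(x)$ and $T_i\Psi(x+\epsilon_{i+1})=\Psi(x+\epsilon_i)$. The other two give $M_1\Psi(x)=\Psi(x-\epsilon_1)$ at $x_1=1$, and $\bar M'_k\Psi(x)=\Psi(x+\epsilon_k)$ at $x_k=L$. By (3.1), $(H\Psi)(x)$ then equals $\sum_{i,\pm}\Psi(x\pm\epsilon_i)$, as required.

The reflection amplitudes in (4.5) are the Baxterized solutions of [13], so what remains is the problem of an inhomogeneous open $U_q(gl_s)$ chain. We do not carry out this nested step or claim completeness.

## V. Conclusion

We have classified the regular K-matrices of $s\ge2$ coupled $XY$ chains for $e^{2\eta}$ not a root of unity. Boundary terms that move particles between the chains do occur, whereas terms that create or destroy particles do not. Every pair of allowed boundaries belongs to a commuting family of transfer matrices, with the Hamiltonian at order $r+1$. The roots of unity and the nested Bethe equations for non-diagonal boundaries are left for further work.

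## Appendix A. Exchange relations and the R-matrix

We use repeatedly that $\exp_t(Y+Z)=\exp_t(Y)\exp_t(Z)$ if $ZY=tYZ$. From the definitions, $\psi_\alpha$ commutes with $\phi_\beta$, so $[e_1,f_2]=[e_2,f_1]=0$. Moreover $\ell_{\alpha\beta}:=[\psi_\alpha,\phi^+_\beta]$ is given by
$$\ell_{\alpha\alpha}=-\sigma^z_\alpha q^{N-n_\alpha},\qquad \ell_{\alpha\beta}=(t-1)\delta_{\alpha<\beta}\,\phi_\beta^+\psi_\alpha\quad(\alpha\ne\beta). \tag{A.1}$$

**The Lax operator.** Write $e=\sum e^\alpha$ and $f=\sum f^\alpha$ according to colour. For $\alpha<\beta$ we have $e^\beta e^\alpha=te^\alpha e^\beta$ and $f^\alpha f^\beta=tf^\beta f^\alpha$. For $\alpha\ne\beta$, $e^\alpha$ commutes with $f^\beta$. Hence
$$F(a)^{-1}E(b)=\prod_{\alpha=1}^s(1-af^\alpha)(1+be^\alpha),\qquad E(b)F(a)^{-1}=\prod_{\alpha=1}^s(1+be^\alpha)(1-af^\alpha).$$
Multiply by $P$ and distribute it over the colours. The $\alpha$-th factor is the identity unless exactly one site carries colour $\alpha$. On those two states it is, in the two products respectively,
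$$\begin{pmatrix}-aq^m&1-abt^m\\1&bq^m\end{pmatrix},\qquad\begin{pmatrix}-aq^m&1\\1-abt^m&bq^m\end{pmatrix},$$
where $m$ counts the other colours in the first space.

Conjugation by $G_1(ab)^{1/2}$ makes both off-diagonal entries $\sqrt{1-abt^m}$. At $(a,b)=(-u,u)$ this is $L^{(\alpha)}(u)$ of [5]. Conjugation by $G_1(ab)$ turns the first matrix into the second, which proves
$$X(a,b)=F(a)G_2(ab)E(b)=E(b)G_1(ab)F(a). \tag{A.2}$$
In particular the mirror sends $X(a,b)$ to $X(b,a)$, and $\check R(u,v)$ to $\check R(-v,-u)$.

**Exchange relations.** With $z=[e_1,e_2]$ and $w=[(B_M)_1,e_1]$, we claim that
$$E_1(u)E_2(v)=E_2(v)\exp_t(uvz)E_1(u), \tag{A.3}$$
$$\kappa_1(u)E_1(v)=E_1(v)\exp_t(uvw)\kappa_1(u). \tag{A.4}$$

For (A.3), fix $h=e_2^\beta$ and split $e_1=e_<+e_0+e_>$ into the colours below, equal to and above $\beta$. Then
$$e_<h=the_<,\quad e_>h=he_>,\quad e_0^2=e_0he_0=0,$$
$$e_0e_<=te_<e_0,\quad e_>e_0=te_0e_>,\quad e_>e_<=te_<e_>.$$
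Expanding with these rules gives $e_1^2h-(1+t)e_1he_1+the_1^2=0$. Summing over $\beta$ gives $e_1z=tze_1$. Mirror and transposition then give $ze_2=te_2z$. The second relation yields $e_1E_2(v)=E_2(v)(e_1+vz)$, and the first lets us exponentiate this to (A.3).

For (A.4), note that on $V^n\otimes V^m$ we have $e=S_n$ and $w=S_ny_{n+1}$. Symmetric polynomials in $y_1,\dots,y_{n+1}$ commute with $S_n$, so
$$\kappa_1(u)e=(e+uw)\kappa_1(u).$$
Next, $we=S_{n+1}S_ny_{n+2}$ and $ew=S_{n+1}S_ny_{n+1}$. The product $S_{n+1}S_n$ is a sum over minimal coset representatives and has the right factor $1+T_{n+1}$. On vectors with $T_{n+1}=t$,
$$(1+T_{n+1})y_{n+2}=t(1+T_{n+1})y_{n+1}.$$
Thus $we=tew$, and (A.4) follows.

**Commuting families.** For fixed $c$, each of the following families commutes for different values of $u$:
$$G_2(cu)E_1(u),\qquad G_2(cu)E_1(u)\kappa_1(u),\qquad \kappa_1(u)F_1(u),\qquad E_2(u)G_2(cu)E_1(u). \tag{A.5}$$
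Indeed, by (A.4),
$$E(u)\kappa_1(u)E(v)\kappa_1(v)=E(u)E(v)\exp_t(uvw)\kappa_1(u)\kappa_1(v),$$
which is symmetric in $u,v$. Transposing this for $M^\top$ gives the third family. For $M=-c\cdot1$ we have $\kappa(u)=G(cu)$, and mirror plus transposition gives the first. The same display with $G_2(cu)E(u)$ in place of $E(u)$ then gives the second.

For the fourth, move $E_2(v)$ to the left of $G_2(cu)E_1(u)$ by (A.3) and (A.4). Since $z$ commutes with $N_2$, the only extra factor depends on $uv$ alone. The result is again symmetric.

**The Yang–Baxter equation.** Put $Q(b)=G_2(a'b)E(b)$ and $Z(b)=E_2(b)G_2(a'b)E_1(b)$, and let
$$\Lambda=X(a',b')^{-1}X(a',b)=Q(b)Q(b')^{-1}.$$
We claim that
$$\Lambda_{23}\check L_{12}(a,b)\check L_{23}(a',b')=\check L_{12}(a,b')\check L_{23}(a',b)\Lambda_{12}.$$
The operator $\Lambda_{23}$ commutes with $F_1$. Using the second form of $X$ in (A.2), we can cancel $F_1(a)^{-1}F_2(a')^{-1}$ on the left. The two sides become
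$$E_1(b')Z(b')^{-1}Z(b)E_2(b')\qquad\text{and}\qquad E_1(b')Z(b)Z(b')^{-1}E_2(b'),$$
which agree by (A.5).

The mirror identity says that $X(a,b)^{-1}X(a',b)$ exchanges $a$ and $a'$ in the same product of Lax operators. Composing the two exchanges gives
$$\check R_{23}(x,x')\check L_{12}(x)\check L_{23}(x')=\check L_{12}(x')\check L_{23}(x)\check R_{12}(x,x').$$
Consequently both sides of the braid form of the Yang–Baxter equation solve
$$Y_{234}\,\check L_{12}(x)\check L_{23}(x')\check L_{34}(x'')=\check L_{12}(x'')\check L_{23}(x')\check L_{34}(x)\,Y_{123}.$$
At zero parameters this linear equation has only scalar solutions. Its solution space therefore has dimension at most one nearby. Both sides fix the empty state, so they agree near zero, and hence everywhere by rationality. Unitarity is immediate from (2.2).

**The partial transpose.** Factor $\check R$ through $X(a',b')$, and use the first family in (A.5) and its mirror image:
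$$\check R=G_1(a'b')F(a')F(a)^{-1}G_1(ab')^{-1}\cdot G_2(a'b)E(b)E(b')^{-1}G_2(a'b')^{-1}.$$
With $c_k(b,b')=\prod_{i=0}^{k-1}(b-t^ib')$, the $q$-binomial theorem gives
$$\check R=\sum_{A,C}c_{|A|}(a',a)\,c_{|C|}(b,b')\ \Phi_{AC}\otimes\Psi_{AC}, \tag{A.6}$$
$$\Phi_{AC}=G(a'b')\phi_AG(ab')^{-1}\phi_C^+,\qquad\Psi_{AC}=\psi_A^+G(a'b)\psi_CG(a'b')^{-1}.$$
For small parameters both $\{\Phi_{AC}\}$ and $\{\Psi_{AC}\}$ are bases. So $K\mapsto\mathrm{tr}_2K_2\check R$ is bijective when the coefficients are non-zero. The matrix of this map is $R^{t_1}$.

For $\check R(u,-u)$ the coefficient is $g_{|A|}g_{|C|}u^{|A|+|C|}$, where $g_k=\prod_{i=0}^{k-1}(1+t^i)\ne0$. This completes the proof of Proposition 1.

## Appendix B. Solution of the reflection equation for $K^-$

### 1. Proof of Theorem 2(i)

Consider three moves on a quadruple $(a_1,b_1;a_2,b_2)$, each accompanied by an operator on $V\otimes V$:

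- $\mathsf K$ exchanges $a_1,b_1$, with operator $\kappa_1(a_1)\kappa_1(b_1)^{-1}$.
- $\mathsf E$ exchanges $b_1,b_2$, with operator $X(a_2,b_2)^{-1}X(a_2,b_1)$.
- $\mathsf F$ exchanges $a_1,a_2$, with operator $X(a_1,b_1)^{-1}X(a_2,b_1)=G_1(a_2b_1)F(a_2)F(a_1)^{-1}G_1(a_1b_1)^{-1}$.

In a product of moves, each operator is evaluated at the current quadruple. Cancelling adjacent factors gives $\mathsf{EF}=\mathsf{FE}=\check R$.

Start from $(a_1,b_1,b_2)=(a,b,c)$, and put $Q(u)=G_2(a_2u)E(u)$ and $Z=Q\kappa_1$. Then
$$\mathsf{KEK}=\kappa_1(b)Z(c)^{-1}Z(a)\kappa_1(b)^{-1},\qquad \mathsf{EKE}=Q(b)^{-1}Z(a)Z(c)^{-1}Q(b).$$
These are equal by (A.5).

Next start from $(a_1,b_1,a_2)=(a,b,c)$, and put $Z=\kappa_1F$. Apart from common outer factors $G_1(ac)$ and $G_1(ab)^{-1}$,
$$\mathsf{KFK}=\kappa_1(a)^{-1}Z(c)Z(b)^{-1}\kappa_1(a),\qquad\mathsf{FKF}=F(a)Z(b)^{-1}Z(c)F(a)^{-1}.$$
These are again equal by (A.5).

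Thus $\mathsf F,\mathsf K,\mathsf E$ satisfy the braid relations of type $A_3$. Both $(\mathsf{EFK})^2$ and $(\mathsf{KEF})^2$ are reduced words for the longest element, so they coincide. Starting from $(v,-v;u,-u)$, their equality reads
$$\check R(u,v)K_1(u)\check R(v,-u)K_1(v)=K_1(v)\check R(u,-v)K_1(u)\check R(-v,-u) \tag{B.1}$$
with $K=K_M$. This is (2.3). ∎

### 2. Proof of Theorem 2(ii)

Let $K(u)=1+2uB+\cdots$ solve (B.1). We may multiply $K$ by a scalar function equal to $1$ at $u=0$.

**Step 1: a linear equation.** By (2.2) and (A.2),
$$\check R(u,v)=E(v)^{-1}G_2(-uv)^{-1}\check L(u)G_1(-uv)F(-v)=\check L(u)\big(1-vD+O(v^2)\big),$$
where
$$D=\check L(u)^{-1}(e+u[N_2])\check L(u)+f-u[N_1]=e(1+u^2t^{N_1})+f.$$
The last equality uses the first-order terms of (A.2) and (A.4), namely
$$F(a)(e-a[N_2])=(e-a[N_1])F(a),\qquad [N_1]E(b)=E(b)([N_1]+be\,t^{N_1}).$$
Put $\Theta_u(Y)=\check L(u)^{-1}Y_1\check L(u)$. Differentiating (B.1) at $v=0$ gives
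$$K_1(u)\big(D+\Theta_{-u}(B)\big)=\big(D+\Theta_u(B)\big)K_1(u). \tag{B.2}$$

Let $G=G(-u^2)$. From (A.2) we get $\Theta_u(Y^\top)=G_1\Theta_{-u}(Y)^\top G_1^{-1}$, and directly $D=G_1D^\top G_1^{-1}$. Hence $GK^\top G^{-1}$ solves (B.2) with $B^\top$ in place of $B$. Every restriction on $B$ derived below therefore holds for $B^\top$ too.

The homomorphism $\Theta_u$ is determined by the first-order term of (A.3) and by transposition:
$$\Theta_u(\psi_\alpha)=\psi_\alpha\otimes1+u\sum_\beta\ell_{\alpha\beta}\otimes\psi_\beta,\qquad \Theta_u(\psi^+_\alpha)=\psi^+_\alpha(1+u^2t^N)\otimes1-u\sum_\beta\ell^\top_{\alpha\beta}\otimes\psi^+_\beta. \tag{B.3}$$

**Step 2: $B$ has degree at most two.** Write
$$B=\sum B_{AC}\psi^+_A\psi_C,\qquad \Theta_u(B)=\sum\Theta_{AC}(u)\otimes\psi^+_A\psi_C.$$
By (B.3), $\Theta_{AC}$ has parity $(-1)^{d}$ in $u$, where $d=|A|+|C|$. The operator $D$ contributes only to $d=1$. So (B.2) says that $\Theta_{AC}$ commutes with $K(u)$ for even $d$, and anticommutes with it for odd $d\ge3$. In the latter case $\Theta_{AC}=0$, because $K(0)=1$.

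Take matrix elements in the first space, using $\ell_{\alpha\beta}|\emptyset\rangle=\delta_{\alpha\beta}|\emptyset\rangle$:
$$\langle\emptyset|\Theta_u(B)|\emptyset\rangle=\sum_{A,C}(-u)^{|A|}u^{|C|}B_{AC}\,\psi_A^+\psi_C,$$
$$\langle\emptyset|\Theta_u(B)|\gamma\rangle=\sum_{A,\ C\ni\gamma}(-u)^{|A|}u^{|C|-1}q^{\nu(C,\gamma)}B_{AC}\,\psi_A^+\psi_{C\setminus\gamma}.$$
The monomials in the second line are fixed by colour conservation. The coefficient is a power of $q$, as one sees by applying $\Theta_u(\psi_C)=E(u)^{-1}(\psi_C\otimes1)E(u)$ to $|\gamma\rangle|C\setminus\gamma\rangle$, with $E(u)=\prod(1+ue^\alpha)$.

The first line removes all terms of $B$ of odd degree at least $3$. The second line and its transpose remove those of even degree at least $4$. After normalizing away the constant term,
$$B=\sum_\alpha(\lambda_\alpha\psi_\alpha+\mu_\alpha\psi^+_\alpha)+B_M+\sum_{|C|=2}(\pi_C\psi_C+\pi'_C\psi_C^+),$$
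where $M$ is so far arbitrary.

**Step 3: the coefficients of degree two.** These are $u^2$ times constant operators that conserve $N$. They commute with $K(u)$, and hence with $B$.

For $C=\{\alpha<\beta\}$ let $\mathcal P=u^{-2}\Theta_{\emptyset C}$. The part of $\mathcal P$ coming from $\pi_{C'}$ changes the colour content by $C-C'$, so it kills $|\emptyset\rangle$ and $|C\rangle$ unless $C'=C$. The part with $C'=C$ is $\pi_C\ell_{\alpha\alpha}\ell_{\beta\beta}$. Thus
$$0=\langle\emptyset|[B,\mathcal P]|C\rangle=(t-1)\pi_C^2.$$
So $\pi_C=0$, and $\pi'_C=0$ by transposition.

The coefficient of $\psi^+_\gamma\psi_\delta$ is $-u^2\mathcal M_{\gamma\delta}$, where $\mathcal M_{\gamma\delta}=\sum\ell^\top_{\alpha\gamma}M_{\alpha\beta}\ell_{\beta\delta}$. On the empty state $\mathcal M_{\gamma\delta}=M_{\gamma\delta}$. By (A.1), $\langle\gamma'|\ell_{\alpha\beta}|\gamma\rangle=\langle\alpha\gamma'|T|\gamma\beta\rangle$, and so
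$$\langle\alpha|\mathcal M_{\gamma\delta}|\beta\rangle=\langle\alpha\gamma|TM_1T|\beta\delta\rangle.$$
The block $V^1\to V^1$ of $[B,\mathcal M_{\gamma\delta}]=0$ is therefore (3.2). The block $V^1\to V^0$ is
$$(\lambda\otimes1)\,TM_1T=\lambda\otimes M,\qquad\lambda=\sum\lambda_\alpha\langle\alpha|. \tag{B.4}$$

**Step 4: there are no linear terms.** The coefficients of $\psi_\beta^+$ and $\psi_\beta$ in (B.2) are
$$[K,\phi_\beta]=u\{K,[B,\phi_\beta]\},$$
$$[K,\phi^+_\beta(1+u^2t^N)]=u\{K,[B,\phi_\beta^+]+u^2[B_M,\phi^+_\beta t^N]\},$$
where braces denote anticommutators. The $\phi_\beta,\phi_\beta^+$ generate $\mathrm{End}\,V$. Order $u^2$ thus lets us normalize
$$K=1+2uB+2u^2B^2+2u^3(B^3-\Gamma)+\cdots$$
for some $\Gamma$. Order $u^3$ then reads
$$[\Gamma,\phi_\beta]=B[B,\phi_\beta]B,\qquad[\Gamma,\phi^+_\beta]=B[B,\phi^+_\beta]B+[B-B_M,\phi^+_\beta t^N]. \tag{B.5}$$

Suppose that $\lambda\ne0$, and let $\alpha$ be the least colour with $\lambda_\alpha\ne0$. Then $[B,\phi_\alpha^+]=\lambda_\alpha\ell_{\alpha\alpha}+[B_M,\phi_\alpha^+]$. If $\alpha\in A$ and $\alpha\notin A'$, then $\phi^+_\alpha$ kills both $|A\rangle$ and $\langle A'|$. So (B.5) gives
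$$\langle A'|B[B,\phi^+_\alpha]B|A\rangle=0. \tag{B.6}$$
For $A'=\emptyset$ and $A=\{\alpha,\beta\}$ with $\beta>\alpha$, this is $(t-1)\lambda_\alpha^2\lambda_\beta=0$. Hence only $\lambda_\alpha$ is non-zero.

Put $\varepsilon_\alpha=-1$ and $\varepsilon_\gamma=q$ for $\gamma\ne\alpha$. Applying (B.4) to $|\alpha\delta\rangle$ gives
$$(\varepsilon_\gamma\varepsilon_\delta-1)M_{\gamma\delta}+(t-1)^2\delta_{\gamma\delta}\,\delta_{\gamma>\alpha}M_{\alpha\alpha}=0 .$$
So $M=\mathrm{diag}(0,\dots,0,p,(1-t)p,\dots,(1-t)p)$, with $p$ in place $\alpha$. For diagonal $M$, equation (3.2) says that $M_{\gamma\gamma}(M_{\gamma\gamma}-M_{\delta\delta})=0$ for $\gamma<\delta$. Thus $p=0$ unless $\alpha=s$.

Now (B.6) with $A=\{\alpha\}$ and $A'=\{\beta\}$, $\beta\neq\alpha$, gives $(1-t)\lambda_\alpha^2\mu_\beta=0$. We are left with
$$B=\lambda_\alpha\psi_\alpha+\mu_\alpha\psi^+_\alpha+p\,n_\alpha .$$

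*Case $\alpha=s$.* Since $s\ge2$, $B$ commutes with $\phi_1=\sigma_1^-$ and $\phi_1^+=\sigma_1^+$. The first equation in (B.5) gives $\Gamma=\Gamma_0+\Gamma_1\sigma_1^-$, with $\Gamma_0,\Gamma_1$ not acting on colour $1$. The second becomes
$$-\Gamma_1\sigma_1^z=\sigma_1^+[B,t^N].$$
Both sides must vanish, which contradicts $\lambda_s\neq0$.

*Case $\alpha<s$.* Compress (B.5), for the colours $\alpha$ and $s$, to the states in which all other colours are empty. On these states
$$B=(\lambda_\alpha\sigma_\alpha^-+\mu_\alpha\sigma_\alpha^+)q^{n_s},\qquad\phi_\alpha=\sigma_\alpha^-,\qquad\phi_s=q^{n_\alpha}\sigma_s^-.$$
With $\theta=\lambda_\alpha\mu_\alpha$, the two equations for colour $\alpha$ give
$$\Gamma=\big(\lambda_\alpha(1-\theta)\sigma_\alpha^--\mu_\alpha\theta\sigma^+_\alpha\big)q^{3n_s}+\Gamma_0,$$
where $\Gamma_0$ acts on colour $s$ only. Also
$$B[B,\phi_s]B=q(1-t)\lambda_\alpha\theta\,\sigma_\alpha^-\sigma_s^-.$$
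In the equation for $[\Gamma,\phi_s]$, the coefficient of $\sigma^-_\alpha\sigma_s^-$ gives $\theta=\frac12$. The coefficient of $\sigma^+_\alpha\sigma^-_s$ gives $\mu_\alpha\theta(1-t^2)=0$. These are incompatible.

Hence $\lambda=0$, and $\mu=0$ by transposition. Thus $B=B_M$, with $M$ solving (3.2).

**Step 5: uniqueness.** Both $K$ and $K_M$ solve (B.2) with the same $B$. So $K_M^{-1}K$ commutes with the coefficients $\phi_\beta+O(u)$ and $\phi_\beta^++O(u)$ of $D+\Theta_{-u}(B)$. For small $u$ these generate $\mathrm{End}\,V$, so $K_M^{-1}K$ is a scalar. Finally, $M$ is unique because $B_M$ vanishes on $V^0$ and equals $M$ on $V^1$. ∎

## Appendix C. The matrix $K^+$

By (A.6), equation (4.2) has a unique solution, which is rational in $u$. Put $\hat K=u^{-r}K^+$.

**The second reflection equation.** Assign the parameters $u,v,-u,-v$ to the spaces $1,2,3,4$, and put
$$\mathbf R=R_{13}R_{14}R_{23}R_{24},\qquad \mathbf R'=R_{24}R_{23}R_{14}R_{13},\qquad J(Y)=\mathrm{tr}_{12}(Y_{12}\mathbf RP_{13}P_{24}).$$
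Define $J'$ in the same way from $\mathbf R'$. The map $J$ is injective, because $\mathbf R^{t_1t_2}=R_{14}^{t_1}R_{13}^{t_1}R_{24}^{t_2}R_{23}^{t_2}$ is invertible. The Yang–Baxter equation gives $R_{12}\mathbf RR_{34}=R_{34}\mathbf R'R_{12}$, and hence
$$J\big(R_{12}(-u,-v)\,Y\,R_{12}(u,v)\big)=R_{34}(-u,-v)\,J'(Y)\,R_{34}(u,v). \tag{C.1}$$

We have
$$\mathbf RP_{13}P_{24}=R_{13}P_{13}\,R_{34}(u,-v)\,R_{21}(v,-u)\,R_{24}P_{24}.$$
The definition of $\sharp$ gives $\mathrm{tr}_1(R^\sharp_{21}Z_1R_{21})=\mathrm{tr}_1Z_1$ for any $Z_1$ not acting on space $2$. Together with (4.2), this yields
$$J\big(\hat K_2(v)R^\sharp_{21}(v,-u)\hat K_1(u)\big)=K^R_3(u)R_{34}(u,-v)K^R_4(v),$$
$$J'\big(\hat K_1(u)R^\sharp_{12}(u,-v)\hat K_2(v)\big)=K^R_4(v)R_{43}(v,-u)K^R_3(u).$$
By (C.1), unitarity and injectivity, (2.4) is therefore equivalent to
$$\check R(-v,-u)K^R_2(u)\check R(u,-v)K^R_2(v)=K_2^R(v)\check R(v,-u)K^R_2(u)\check R(u,v).$$
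This is the mirror image of (B.1), so it holds.

**The degree of $K_{M'}$.** Write $K_{M'}=\sum_{|A|=|C|}k_{AC}(u)\psi_A^+\psi_C$. By (A.4), applied to $M'$,
$$E(1)^{-1}(K_{M'})_1E(1)=\exp_t(uw)\,(K_{M'})_1\,\exp_t(-uw)^{-1}.$$
Consider the block $V^0\otimes V^m\to V^m\otimes V^0$. On the left, $\psi^+_\alpha\otimes1$ commutes with $E(1)$, and $E(1)^{-1}(\psi_\alpha\otimes1)E(1)$ acts on $V^0\otimes V$ as $1\otimes\psi_\alpha$. So this block is the matrix $(k_{AC})_{|A|=|C|=m}$.

On the right, the formula $w=S_ny_{n+1}$ shows that the block is
$$u^m\sum_{k=0}^mt^{k(k-1)/2}\,\frac{S_{m-1}\cdots S_k}{[m-k]!}\prod_{i\le k}\frac{1+uy_i}{1-uy_i}\ y_1\cdots y_m=u^m\big(g_m+O(u)\big)\,y_1\cdots y_m .$$
Here we used $S_j=[j+1]$ on $V^m$ and the $q$-binomial theorem. Taking mirror images, we obtain
$$K^R(u)=\sum_{m=0}^ru^mY_m(u), \tag{C.2}$$
where $Y_m$ is analytic at $0$ and has $\phi$-degree at most $2m$, and $Y_r(0)$ has $\phi$-degree exactly $2r$.

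**The order at $u=0$.** Use (A.6) for $\check R(u,-u)$, and put $d'=|A|+|C|$. The $\phi_A\phi_C^+$ with $d'\le d$ span the operators of $\phi$-degree at most $d$, by counting dimensions. We have $\Phi_{AC}=\phi_A\phi_C^++O(u)$, and its $u^j$ coefficient has $\phi$-degree at most $d'+j$.

The change of basis to the $\Phi_{AC}$ is thus $1+O(u)$, and its entries that raise the degree by $j$ are $O(u^j)$. By the Neumann series, its inverse has the same two properties. So a constant operator of $\phi$-degree at most $d$ has $\Phi_{AC}$-coefficient
$$O\big(u^{\max(0,\,d'-d)}\big). \tag{C.3}$$
The same statement holds for the degree and the basis $\Psi_{AC}$.

By (4.2) and (A.6), the $\Phi_{AC}$-coefficient of $K^R$ is $g_{|A|}g_{|C|}u^{d'}\omega(\Psi_{AC})$. By (C.3), the $m$-th term of (C.2) contributes $O(u^{\max(m,\,d'-m)})$ to it. Hence
$$\omega(\Psi_{AC})=O\big(u^{-\min(d'/2,\ r)}\big). \tag{C.4}$$

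For $d'=2r$, only $m=r$ contributes at order $u^r$, and this contribution is non-zero for some $A,C$. The $\Psi_{AC}$ form a basis that is analytic at $u=0$. So $\hat K$ has a pole of order exactly $r$, which means that $K^+(0)$ is finite and non-zero.

Finally, expand a constant $Y$ of degree at most $d$ in the $\Psi_{AC}$. Equations (C.3) and (C.4) give $\omega(Y)=O(u^{-d/2})$. The order of a rational function is an integer, so (4.4) follows. ∎

## References

1. E.K. Sklyanin, J. Phys. A **21** (1988) 2375.
2. R.Z. Bariev, J. Phys. A **24** (1991) L919.
3. H.-Q. Zhou, Phys. Lett. A **221** (1996) 104; H.-Q. Zhou, D.-M. Tong, Phys. Lett. A **232** (1997) 377.
4. H.-Q. Zhou, Phys. Rev. B **53** (1996) 5089.
5. A.J. Bracken, X.-Y. Ge, Y.-Z. Zhang, H.-Q. Zhou, cond-mat/9710171.
6. A. Foerster, X.-W. Guan, J. Links, I. Roditi, H.-Q. Zhou, cond-mat/0009045.
7. A. Foerster, M.D. Gould, X.-W. Guan, I. Roditi, H.-Q. Zhou, cond-mat/0105203.
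8. R. Yue, P. Schlottmann, Nucl. Phys. B **647** (2002) 539.
9. A. Mudrov, math/0204296.
10. A.Yu. Volkov, Lett. Math. Phys. **39** (1997) 393.
11. S. Derkachov, D. Karakhanyan, R. Kirschner, hep-th/0511024.
12. A. Aggarwal, A. Borodin, M. Wheeler, arXiv:2101.01605.
13. A.P. Isaev, O.V. Ogievetsky, math-ph/0510078; A.P. Isaev, arXiv:1003.3385.
14. Y. Takeyama, arXiv:1507.02033; J.F. van Diejen, E. Emsiz, I.N. Zurrián, arXiv:1611.05922.
15. B. Vlaar, arXiv:1408.3364.
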